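\documentclass[11pt, a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, enumerate, fullpage, hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\bfp}{\mathbf{p}}
\newcommand{\bfq}{\mathbf{q}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\build}{\mathrm{bld}}
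\newcommand{\an}{\mathrm{an}}
\newcommand{\Berk}{\mathrm{Berk}}
\newcommand{\weak}{\mathrm{weak}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\title{Toroidal bordifications of reductive groups via Rees algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a connected reductive group $G$ in characteristic zero. Generalizing a construction of Mumford, Coles and Ulirsch attach a toroidal bordification of $G$ to every stacky fan in its building, and they compare the skeleton of this bordification with Berkovich's copy of the building in $G^{\an}$. In this article we give a simpler proof of both results.

We regard the points of the building as valuations on $k[G]$. The chart of a cone then comes from a Rees algebra, which involves no choices and which one substitution turns into the coordinate ring of the product of $G$ with a toric variety. Separatedness, the limits of one-parameter subgroups, and the comparison of tropicalization maps all follow from one lemma of linear algebra.
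\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Throughout, the ground field $k$ is algebraically closed, of characteristic $0$, and trivially valued. For a torus $T$ with character lattice $M$ write $T^{\trop}=\Hom(M,\R)$. A point $t\in T(K)$ over a valued field has the tropicalization
\[
\trop(t)=\big(m\mapsto \val\chi^m(t)\big)\in T^{\trop}.
\]
Two observations carry much of toric geometry. First, the points of $T^{\trop}$ are valuations on $k[T]$, and the toric variety of a cone $\sigma$ is the spectrum of the ring on which all points of $\sigma$ are non-negative. Second, $t$ has a limit in this variety exactly when $\trop(t)\in\sigma$.

In \cite{CU}, Coles and Ulirsch replace $T$ by a connected reductive group $G$ and $T^{\trop}$ by the building of $G$. One may ask whether the same two observations still suffice. The purpose of this article is to show that they do.

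\subsection*{The building}
A \emph{real cocharacter} of $G$ is an element of $\varinjlim_{T\le G}T^{\trop}$, the colimit over all tori in $G$. For $T$ maximal and $\lambda\in T^{\trop}$, let $P(\lambda)$ be the parabolic subgroup generated by $T$ and the root groups $U_\alpha$ with $\lambda(\alpha)\geq 0$. The \emph{(extended affine) building} $G^{\build}$ is the set of real cocharacters modulo
\begin{equation}\label{eq_building}
\lambda\sim h\lambda h^{-1}\qquad\text{for } h\in P(\lambda)(k)
\end{equation}
(see \cite[Section 2.2]{GIT} and \cite[Section 1]{KMbundles}). Its \emph{apartments} are the spaces $T^{\trop}$ for maximal tori $T$. We write $G^{\build}_{\weak}$ for the topology in which closedness is tested on apartments, and $G^{\build}_{\Berk}$ for the topology induced by Berkovich's embedding $\Theta\colon G^{\build}\to G^{\an}$.

\begin{remark*}
Two comments on how we read \cite{CU} are needed.
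\begin{itemize}
\item There the building is introduced as the bare colimit, but it is used as the quotient by \eqref{eq_building}: it is embedded by $\Theta$, described as the cone over the spherical building, and identified with a space of norms for $\GL_n$. For the bare colimit Theorem \ref{thmA} would be false (Example \ref{ex_colimit}).
\item There Theorem \ref{thmA} is stated for a left operation and Theorem \ref{thmB} for a right operation. We work on the left throughout. The right-handed statements follow by passing to the opposite group, which replaces $P(\lambda)$ by $P(-\lambda)$.
\end{itemize}
\end{remark*}

\subsection*{Stacky fans and bordifications}
A \emph{stacky fan} $(\Delta,\Phi)$ in $G^{\build}$ is a fan $\Delta$ together with compatible Kummer extensions $\tS_\sigma$ of the dual monoids of its cones (see Section \ref{sec_fans}). The fan may be infinite, and its cones need not lie in Weyl chambers. Our main goal is the following result, which is \cite[Theorem A]{CU}.

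\begin{maintheorem}[Coles--Ulirsch]\label{thmA}
Every stacky fan $(\Delta,\Phi)$ in $G^{\build}$ determines a dense open immersion of $G$ into a separated Deligne--Mumford stack $\calX=\calX_G(\Delta,\Phi)$, locally of finite type over $k$, with the following properties.
\begin{enumerate}[(i)]
\item The pair $G\subseteq\calX$ is toroidal.
\item Its strata are in natural order-reversing bijection with the cones of $\Delta$.
\item The stack $\calX$ is smooth exactly when each $\sigma\in\Delta$ is spanned by a basis of the lattice dual to $\tS_\sigma$.
\item A one-parameter subgroup $u$ of $G$ has a limit in $\calX$ for $t\to0$ exactly when $u$ lies in a cone of $\Delta$.
\item Left multiplication extends to an operation of $G$ on $\calX$.
\item If $(\Delta,\Phi)$ is stable under $G(k)$, then conjugation extends to an operation of the abstract group $G(k)$ on $\calX$.
\end{enumerate}
\end{maintheorem}

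As in \cite{CU}, the limit in (iv) is taken in the coarse moduli space. Equivalently, a finite extension of $k(t)$ is allowed.

For semisimple $G$ and the fan of Weyl chambers, Theorem \ref{thmA} goes back to Mumford \cite[Section IV.2]{KKMS}. The only proof of the general case that we know is the one in \cite{CU}. It forms a toric root stack by means of Artin cones, induces it to a Borel subgroup $B$, spreads the result over the flag variety, and then removes the dependence on $B$ and $T$. We replace these steps by one formula. A point $x\in G^{\build}$ is a valuation on $k[G]$, and the chart of $\sigma$ is the torus quotient of the spectrum of
\[
\calR_\sigma=\bigoplus_{\ell\in\tS_\sigma^{\mathrm{gp}}}\big\{f\in k[G]\ \big\vert\ x(f)+\ell(x)\geq0\text{ for all }x\in\sigma\big\}\cdot\chi^\ell .
\]
No subgroup of $G$ appears here, so the compatibilities needed for gluing and for (v) and (vi) hold by definition. A substitution identifies $\calR_\sigma$ with $k[G]\otimes k[\tS_\sigma]$, which gives (i)--(iii). Lemma \ref{lem_key} gives (iv) and separatedness. The latter does need an argument: \cite[Proposition 5.3]{CU} infers it from the fact that the charts have affine intersections, a property shared by the line with two origins.

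The tools are not new. Filtrations indexed by the linear functions on a cone come from Klyachko \cite{Klyachko}. They are applied to toric principal bundles by Biswas, Dey, and Poddar \cite{BDP}, using filtered algebras, and by Kaveh and Manon \cite{KMbundles}, using the building (see \cite{AGP} for toric stacks). The corresponding Rees algebras appear in \cite{KMfamilies}. Indeed, $\Spec\calR_\sigma$ is the total space of such a bundle. Lemma \ref{lem_key} combines the averaging of valuations from \cite{LunaVust} (see also \cite{TV, Coles}) with the fact that one-parameter subgroups $u,u'$ define the same point of the building exactly when $u'u^{-1}$ has a limit \cite{GIT, KMbundles}. Our contribution is to derive the theorems of \cite{CU} directly from these ideas. We prove what we need of them, and we use no result of \cite{CU}.

\subsection*{Skeletons and the building}
Let $\fD=G^\beth T^{\an}G(k)\subseteq G^{\an}$. Its points are those represented by a product $gt$, where $t$ is a $K$-point of some maximal torus and $g$ is a point of $G$ over the valuation ring of $K$. One sets $\trop_{\build}(gt)=\trop(t)$. The retraction $\Theta\circ\trop_{\build}$ of $\fD$ is denoted by $\bfq$.

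On the other hand, let $\Sigma_\Delta$ be the cone complex of $\Delta$ and $i\colon\Sigma_\Delta\to G^{\build}$ the inclusion. The toroidal structure provides a map $\trop_\calX\colon\calX^\beth\to\overline{\Sigma}_\Delta$ with a section $J$ and the retraction $\bfp=J\circ\trop_\calX$. Here $\calX^\beth$ is the topological colimit of the $\beth$-spaces of the charts, and it comes with a continuous map $c\colon\calX^\beth\to\calX^{\an}$. The same lemma yields \cite[Theorem B]{CU}.

\begin{maintheorem}[Coles--Ulirsch]\label{thmB}
Let $\calX=\calX_G(\Delta,\Phi)$.
\begin{enumerate}[(i)]
\item We have $\trop_\calX^{-1}(\Sigma_\Delta)=c^{-1}(G^{\an})$, and $c$ maps this set into $\fD$. Moreover,
\[
\trop_{\build}\circ\, c=i\circ\trop_\calX\ \text{ on } c^{-1}(G^{\an})\qquad\text{and}\qquad c\circ J=\Theta\circ i\ \text{ on }\Sigma_\Delta .
\]
In particular, $c\circ\bfp=\bfq\circ c$ on $c^{-1}(G^{\an})$.
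\item Suppose that $\Delta$ covers $G^{\build}$. Then $c\colon c^{-1}(G^{\an})\to\fD$ is a continuous bijection. The bijection $i\colon\Sigma_\Delta\to G^{\build}_{\weak}$ is a homeomorphism if and only if every apartment is covered by finitely many cones.
\end{enumerate}
\end{maintheorem}

The finiteness condition in (ii) is absent from the statement in \cite{CU} but is assumed in the proof given there. Part (i) is proved in \cite{CU} with peaked points, the functoriality of $\bfp$ under toroidal morphisms, and a computation of $\bfp$ on a product. We never compute $\bfp$. We only use that the skeleton is canonical, so that $G(k)$ has to fix it.

\subsection*{Spherical varieties}
The last observation also applies to spherical embeddings without colors, where it recovers \cite[Theorem C]{CU}. We record this in Section \ref{sec_complements}, with an example showing that the absence of colors is needed. That section plays no role in the proofs of Theorems \ref{thmA} and \ref{thmB}. We do not revisit the remaining results of \cite{CU}.

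\part{Buildings and valuations}

\section{The building as a space of valuations}\label{sec_building}

A \emph{valued field} is an extension $K$ of $k$ with a valuation $\val\colon K\to\R\cup\{\infty\}$ that is trivial on $k$. Its valuation ring is always called $R$. We write the points of $G^{\an}$ additively, as the functions $f\mapsto\val f(p)$ on $k[G]$ for $p\in G(K)$.

\subsection{Weights}
Let $G$ operate on $k[G]$ by $(h\cdot f)(g)=f(gh)$. A torus $T\le G$ with character lattice $M$ defines a grading
\[
k[G]=\bigoplus_{m\in M}k[G]_m,\qquad k[G]_m=\big\{f\ \big\vert\ f(gt)=f(g)\chi^m(t)\big\}.
\]
No summand is zero, because the restriction $k[G]\to k[T]$ is graded and surjective. Since $k[G]$ is a domain, every $\lambda\in T^{\trop}$ defines a valuation
\[
\Theta(\lambda)\colon\ f=\sum_m f_m\longmapsto\min\big\{\lambda(m)\ \big\vert\ f_m\neq0\big\}.
\]
It does not change when $T$ is enlarged. The following lemma is due to Berkovich \cite[Section 5.4]{Berkovich}.

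\begin{lemma}\label{lem_building}
The map $\Theta$ induces an injection $G^{\build}\to G^{\an}$. Every apartment is closed in $G^{\build}_{\Berk}$ and inherits its Euclidean topology.
\end{lemma}

\begin{proof}
A root group $U_\alpha$ maps $k[G]_m$ into $\bigoplus_{n\geq0}k[G]_{m+n\alpha}$ \cite[27.2]{Humphreys}. Hence $\Theta(\lambda)(h\cdot f)\geq\Theta(\lambda)(f)$ for all $h\in P(\lambda)(k)$, and equality follows by using $h^{-1}$. As $\Theta(h\lambda h^{-1})(h\cdot f)=\Theta(\lambda)(f)$, the map $\Theta$ respects \eqref{eq_building}.

Two parabolic subgroups share a maximal torus, and the maximal tori of a parabolic subgroup are conjugate in it \cite[28.3, 21.3]{Humphreys}. So any two points of $G^{\build}$ lie in one apartment $T^{\trop}$. Choose a basis $m_j$ of $M$ and non-zero $f_j\in k[G]_{m_j}$. Then $\Theta(\lambda)(f_j)=\lambda(m_j)$ for $\lambda\in T^{\trop}$, which proves injectivity. It also shows that evaluation at the $f_j$ is a continuous left inverse of the continuous map $T^{\trop}\to G^{\build}_{\Berk}$. A retract of a Hausdorff space is closed.
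\end{proof}

From now on we identify $x\in G^{\build}$ with the valuation $\Theta(x)$ and write $x(f)$ for its values.

\subsection{Averaging}\label{subsec_averaging}
For $p\in G(K)$ and $f\in k[G]$ set
\[
\bfq(p)(f)=\min_{h\in G(k)}\val f(hp).
\]
This depends only on the image of $p$ in $G^{\an}$. To compute it, write the function $h\mapsto f(hp)$ as $\sum_j a_j\otimes c_j\in k[G]\otimes_k K$ with the $a_j$ linearly independent over $k$. Its values on $G(k)$ then span the same $k$-subspace of $K$ as the $c_j$. So the minimum exists, and
\begin{equation}\label{eq_q}
\bfq(p)(f)=\min_j\val c_j .
\end{equation}

\begin{lemma}\label{lem_key}
Let $T\le G$ be a torus, $t\in T(K)$, and $p\in G(K)$. Then
\[
p\in G(R)\,t\quad\Longleftrightarrow\quad\bfq(p)=\trop(t).
\]
\end{lemma}

\begin{proof}
We have $f(ht)=\sum_m f_m(h)\chi^m(t)$, and the non-zero $f_m$ are linearly independent. So \eqref{eq_q} gives $\bfq(t)=\trop(t)$. For $g\in G(R)$ we have $f(hgp)=\sum_j a_j(hg)c_j$ with $a_j(hg)\in R$, so that $\bfq(gp)\geq\bfq(p)$. Using $g^{-1}$ we get equality. This proves the implication from left to right.

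Conversely, let $\bfq(p)=\trop(t)$. For every non-zero $f\in k[G]_m$ we find
\[
\val f(pt^{-1})=\val f(p)-\val\chi^m(t)\geq\bfq(p)(f)-\val\chi^m(t)=0 .
\]
These functions span $k[G]$, so $pt^{-1}\in G(R)$.
\end{proof}

After enlarging $K$, every point of $G^{\build}$ is of the form $\trop(t)$. Hence Lemma \ref{lem_key} shows that
\begin{equation}\label{eq_D}
\fD=\bfq^{-1}(G^{\build})\qquad\text{and}\qquad\trop_{\build}=\bfq\vert_{\fD}.
\end{equation}
In particular $\trop_{\build}$ is well-defined, and $\bfq$ extends the retraction from the introduction.

\begin{remark}
The right-hand side of \eqref{eq_q} is the tensor product norm, written additively, for the trivial norm $g_0$ on $k[G]$. Thus $\bfq(p)$ is Berkovich's product $g_0\ast p$. For the Gauss point $t_\lambda\in T^{\an}$ this gives $\Theta(\lambda)=g_0\ast t_\lambda$. So our maps are those of \cite{Berkovich} and \cite{CU}.
\end{remark}

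\section{Stacky fans and filtrations}\label{sec_fans}

We recall the definitions of \cite[Section 4]{CU} in terms of lattices. A \emph{cone} in $G^{\build}$ is a strictly convex rational polyhedral cone $\sigma$ in some $T^{\trop}$. Characters of $T$ restrict to functions on $\sigma$, and these form a lattice $M_\sigma$. For any function $\ell\colon\sigma\to\R$ put
\[
F^\ell_\sigma=\big\{f\in k[G]\ \big\vert\ x(f)\geq\ell(x)\text{ for all }x\in\sigma\big\}.
\]
This definition does not mention $T$. By the formula for $\Theta$ we have
\begin{equation}\label{eq_F}
F^\ell_\sigma=\bigoplus_{m\vert_\sigma\geq\ell}k[G]_m .
\end{equation}
Thus $M_\sigma$ is the set of those $\ell$ for which $F_\sigma^\ell$ is larger than the sum of all $F_\sigma^{\ell'}$ with $\ell'\geq\ell$ and $\ell'\neq\ell$. So $M_\sigma$ does not depend on $T$. Neither do the faces of $\sigma$, which are the zero sets of the non-negative elements of $M_\sigma$.

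\begin{definition}
A \emph{fan} in $G^{\build}$ is a non-empty set $\Delta$ of cones, closed under taking faces, in which any two cones meet in a common face. A \emph{stacky fan} $(\Delta,\Phi)$ is a fan with lattices $M_\sigma\subseteq\tM_\sigma\subseteq M_\sigma\otimes\mathbb{Q}$ of functions on its cones, such that $\tM_\sigma\vert_\tau=\tM_\tau$ for every face $\tau$ of $\sigma$.
\end{definition}

We write
\[
\tS_\sigma=\{\ell\in\tM_\sigma\mid\ell\geq0\},\qquad\tT_\sigma=\Spec k[\tM_\sigma],\qquad Z_\sigma=\Spec k[\tS_\sigma].
\]
The Kummer homomorphisms of \cite{CU} are the inclusions $M_\sigma\cap\tS_\sigma\subseteq\tS_\sigma$. Conversely, they determine the lattices $\tM_\sigma=\tS_\sigma^{\mathrm{gp}}$.

\part{Bordifications and their skeletons}

\section{Rees algebras and bordifications}\label{sec_bordification}

Fix a stacky fan $(\Delta,\Phi)$. In this section we construct $\calX$ and prove Theorem \ref{thmA}.

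\begin{definition}\label{def_chart}
The \emph{Rees algebra} of $\sigma\in\Delta$ is the $\tM_\sigma$-graded subalgebra
\[
\calR_\sigma=\bigoplus_{\ell\in\tM_\sigma}F_\sigma^{-\ell}\,\chi^\ell\ \subseteq\ k[G\times\tT_\sigma].
\]
The \emph{chart} of $\sigma$ is the quotient stack $\calX_\sigma=[\Spec\calR_\sigma/\tT_\sigma]$.
\end{definition}

The chart of the zero cone is $G$. For a face $\tau$ of $\sigma$, the rule $f\chi^\ell\mapsto f\chi^{\ell\vert_\tau}$ defines a map of graded rings $\calR_\sigma\to\calR_\tau$, and so a morphism $\calX_\tau\to\calX_\sigma$.

To describe the chart, choose $T$ with $\sigma\subseteq T^{\trop}$. Let $\iota\colon\tT_\sigma\to T$ be dual to $M\to\tM_\sigma$. The latter map has finite cokernel, so $\iota$ is finite.

\begin{lemma}\label{lem_chart}
There is an isomorphism $\Spec\calR_\sigma\cong G\times Z_\sigma$ under which $d\in\tT_\sigma$ operates by
\[
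d\cdot(g,z)=\big(g\,\iota(d)^{-1},dz\big).
\]
If the face $\tau$ is the zero set of $\ell_0\in\tS_\sigma$, then $\calX_\tau\to\calX_\sigma$ is an open immersion with image $\{\chi^{\ell_0}(z)\neq0\}$. In particular $G$ is the open locus $\{z\in\tT_\sigma\}$, where $(g,z)$ represents $g\,\iota(z)$.
\end{lemma}

\begin{proof}
By \eqref{eq_F}, the algebra $\calR_\sigma$ is spanned by the $f\chi^\ell$ with $f\in k[G]_m$ and $\ell+m\vert_\sigma\in\tS_\sigma$. The automorphism $(g,z)\mapsto(g\,\iota(z),z)$ of the variety $G\times\tT_\sigma$ pulls $f\chi^\ell$ back to $f\chi^{\ell+m\vert_\sigma}$. It therefore carries $\calR_\sigma$ onto $k[G]\otimes k[\tS_\sigma]$, and it turns translation in the second factor into the stated operation.

Use the same $T$ for $\tau$, and choose a splitting $\tM_\sigma\cong\tM_\tau\oplus M'$ of the restriction map. Then $\tT_\sigma=\tT_\tau\times T'$ for a torus $T'$, and
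\[
\tS_\sigma-\N\ell_0=\{\ell\in\tM_\sigma\mid\ell\vert_\tau\geq0\}=\tS_\tau\oplus M'.
\]
So the locus $\{\chi^{\ell_0}\neq0\}$ is $[(G\times Z_\tau\times T')/(\tT_\tau\times T')]$, and $\calX_\tau\to\calX_\sigma$ is induced by the inclusion of $G\times Z_\tau\times\{1\}$. It is an isomorphism onto this locus, because $T'$ operates simply transitively on the last factor.
\end{proof}

The maps $\calR_\sigma\to\calR_\tau$ compose strictly along chains of faces. By the lemma, $\calX_\tau\cap\calX_{\tau'}=\calX_{\tau\cap\tau'}$ in $\calX_\sigma$ for any two faces $\tau,\tau'$. The charts therefore form a gluing datum.

\begin{definition}
The \emph{bordification} $\calX=\calX_G(\Delta,\Phi)$ is the union of the charts $\calX_\sigma$ for $\sigma\in\Delta$, with $\calX_\sigma$ and $\calX_{\sigma'}$ glued along $\calX_{\sigma\cap\sigma'}$.
\end{definition}

\begin{remark}
Taking for $T$ the image of $\iota$, Lemma \ref{lem_chart} reads $\calX_\sigma\cong G\times^T[Z_\sigma/\ker\iota]$. So $\calX$ is the stack considered in \cite[Section 5]{CU}, with the sides exchanged.
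\end{remark}

\begin{proposition}\label{prop_points}
Let $K$ be a valued field, $p\in G(K)$, and $x=\bfq(p)$.
\begin{enumerate}[(a)]
\item Suppose that $p$ extends to $a\in\calX_\sigma(R)$. Then $x\in\sigma$, and $a$ lifts to a pair $(g,z)\in G(R)\times Z_\sigma(R)$ with
\begin{equation}\label{eq_z}
\val\chi^\ell(z)=\ell(x)\qquad\text{for all }\ell\in\tM_\sigma .
\end{equation}
If $x$ lies in a face $\tau$, then $a\in\calX_\tau(R)$.
\item If $x\in\sigma$ and $\ell(x)\in\val(K^\times)$ for all $\ell\in\tM_\sigma$, then $p$ extends to a point of $\calX_\sigma(R)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) A lift $(g,z)$ exists, since $\tT_\sigma$-torsors over a local ring are trivial. By Lemma \ref{lem_chart} we have $z\in\tT_\sigma(K)$ and $p=g\,\iota(z)$. The homomorphism $\ell\mapsto\val\chi^\ell(z)$ is non-negative on $\tS_\sigma$, so it is evaluation at a point of $\sigma$. This point is $\trop(\iota(z))$, which equals $x$ by Lemma \ref{lem_key}. If $x$ lies in $\tau=\{\ell_0=0\}$, then $\chi^{\ell_0}(z)$ is a unit, so $a\in\calX_\tau(R)$.

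(b) Choose $z\in\tT_\sigma(K)$ satisfying \eqref{eq_z}. Then $z\in Z_\sigma(R)$ and $\trop(\iota(z))=x$. By Lemma \ref{lem_key} we have $p=g\,\iota(z)$ with $g\in G(R)$, and $(g,z)$ gives the extension.
\end{proof}

We use the valuative criterion in the following form \cite[Tag 0E95]{Stacks}. Let $\mathcal{Y}$ be a quasi-separated algebraic stack, locally of finite type over $k$, with a dense open subvariety $U$. Suppose that for every discrete valuation ring $R\supseteq k$ with fraction field $K$, any two extensions of a point of $U(K)$ to $\mathcal{Y}(R)$ are uniquely isomorphic. Then $\mathcal{Y}$ is separated.

\begin{proof}[Proof of Theorem \ref{thmA}]
Since $\iota$ is finite, $\tT_\sigma$ operates properly and with finite stabilizers on $G$, and hence on $G\times Z_\sigma$. In characteristic $0$ this makes $[G/\tT_\sigma]$ and $\calX_\sigma$ separated Deligne--Mumford stacks of finite type. So $\calX$ is a quasi-separated Deligne--Mumford stack, locally of finite type, in which $G$ is open and dense.

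Let $a\in\calX_\sigma(R)$ and $a'\in\calX_{\sigma'}(R)$ extend the same $p\in G(K)$. By Proposition \ref{prop_points}(a), the point $\bfq(p)$ lies in the common face $\tau=\sigma\cap\sigma'$, and so $a$ and $a'$ both lie in $\calX_\tau(R)$. As $\calX_\tau$ is separated, they are uniquely isomorphic. Hence $\calX$ is separated.

(i)--(iii) The projection $\calX_\sigma\to[G/\tT_\sigma]$ is the bundle with fiber $Z_\sigma$ associated to the $\tT_\sigma$-torsor $G\to[G/\tT_\sigma]$, and its base is smooth. So \'etale locally the pair $G\subseteq\calX_\sigma$ is $W\times\tT_\sigma\subseteq W\times Z_\sigma$, with $W$ \'etale over a torus. This proves (i). The strata of $\calX_\sigma$ are the irreducible stacks $[(G\times O_\tau)/\tT_\sigma]$, where $O_\tau\subseteq Z_\sigma$ is the orbit belonging to a face $\tau$. So (ii) is the toric orbit-cone correspondence. The boundary monomials $\chi^\ell$, for $\ell\in\tS_\sigma$, cut out divisors defined on all of $\calX_\sigma$. Thus there is no monodromy, and the cone complex of $\calX$ is $\Sigma_\Delta$ with the lattices $\tM_\sigma$. Finally, $\calX_\sigma$ is smooth if and only if $Z_\sigma$ is, that is, if and only if $\sigma$ is spanned by a basis of $\Hom(\tM_\sigma,\Z)$. This is (iii).

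(iv) View $u$ as a point of $G(k(t))$, with the $t$-adic valuation. By Lemma \ref{lem_key}, the $\Z$-valued valuation $x=\bfq(u)$ is the point of $G^{\build}$ defined by $u$. It is unchanged by extensions of the valued field. If $u$ has a limit, then $x$ lies in a cone by Proposition \ref{prop_points}(a). Conversely, let $x\in\sigma$. The elements of $M_\sigma$ take integer values at $x$, so Proposition \ref{prop_points}(b) applies over $k(t^{1/n})$ with $n=[\tM_\sigma:M_\sigma]$.

(v) Left translations preserve every weight space $k[G]_m$, hence every $F^\ell_\sigma$. So $G$ operates on the graded rings $\calR_\sigma$, compatibly with the maps between them.

(vi) Definition \ref{def_chart} involves no choices. An automorphism of the group $G$ that preserves $(\Delta,\Phi)$ therefore permutes the graded rings $\calR_\sigma$, compatibly with faces and with composition. Apply this to the inner automorphisms.
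\end{proof}

\section{Skeletons and fixed points}\label{sec_skeleton}

In this section we prove Theorem \ref{thmB}. We first recall the objects in its statement from \cite[Section 3]{Thuillier} and \cite[Sections 5 and 6]{ACP}, applied chart by chart. The points of $\calX^\beth$ are the points $a\in\calX(R)$, up to isomorphism and extension of the valued field, and $c(a)$ is the restriction of $a$ to $K$. The point $\trop_\calX(a)$ records the valuations at $a$ of the local boundary monomials. So if $a\in\calX_\sigma(R)$ lifts to $(g,z)$, then
\begin{equation}\label{eq_trop}
\trop_\calX(a)=\big(\ell\mapsto\val\chi^\ell(z)\big)\ \in\ \Hom\big(\tS_\sigma,[0,\infty]\big)=\overline{\sigma}.
\end{equation}
About $J$ we need only that it is a section of $\trop_\calX$ whose image, the skeleton, is intrinsic to the toroidal embedding. The skeleton is therefore stable under automorphisms, and it meets each fiber of $\trop_\calX$ once. This has the following consequence for any toroidal embedding.
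\begin{itemize}
\item[($\ast$)] An automorphism of the embedding that preserves every fiber of the tropicalization map fixes the skeleton pointwise.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thmB}]
(i) The point \eqref{eq_trop} lies in $\sigma$ if and only if $z\in\tT_\sigma(K)$, that is, if and only if $c(a)\in G^{\an}$. In this case \eqref{eq_z} says that
\[
\bfq(c(a))=\trop_\calX(a).
\]
By \eqref{eq_D} it follows that $c(a)\in\fD$ and $\trop_{\build}(c(a))=\trop_\calX(a)$.

Left translation by $h\in G(k)$ replaces $(g,z)$ by $(hg,z)$, so it preserves \eqref{eq_trop}. For $x\in\Sigma_\Delta$, the point $p=c(J(x))$ is therefore fixed by $G(k)$, by ($\ast$). The definition of $\bfq$ as a minimum over translates gives $p=\bfq(p)$, and hence $p=\trop_\calX(J(x))=x$. This is the identity $c\circ J=\Theta\circ i$.

(ii) The map $c$ is injective because $\calX$ is separated. Represent a point of $\fD$ by $p\in G(K)$, where $K$ has value group $\R$. By \eqref{eq_D} the point $\bfq(p)$ lies in $G^{\build}$, hence in a cone of $\Delta$. By Proposition \ref{prop_points}(b), the point $p$ is in the image of $c$.

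By Lemma \ref{lem_building}, a set is closed in $\Sigma_\Delta$ (respectively in $G^{\build}_{\weak}$) if and only if its intersection with every cone (respectively every apartment) is closed in $G^{\build}_{\Berk}$. Each cone lies in an apartment. If each apartment lies in a finite union of cones, the two conditions are therefore equivalent. Otherwise some apartment contains points $x_1,x_2,\ldots$ in the relative interiors of distinct non-zero cones, and after rescaling they converge to $0$. A cone has finitely many faces, so it contains only finitely many $x_n$. Thus $\{x_1,x_2,\ldots\}$ is closed in $\Sigma_\Delta$ but not in $G^{\build}_{\weak}$.
\end{proof}

\part{Complements}

\section{Examples and spherical varieties}\label{sec_complements}

\subsection{The hypotheses of Theorems \ref{thmA} and \ref{thmB}}

\begin{example}\label{ex_colimit}
Let $G=\SL_2$ and $u(t)=\mathrm{diag}(t,t^{-1})$. Put $u'=huh^{-1}$ with $h=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Then
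\[
u'(t)=\begin{pmatrix}1&1-t^2\\0&1\end{pmatrix}u(t).
\]
So in any bordification with property (v), the subgroup $u'$ has a limit as soon as $u$ has one. In the bare colimit $\varinjlim T^{\trop}$, however, $u'$ does not lie on the ray through $u$. For the fan given by this ray, (iv) and (v) would contradict each other. So Theorem \ref{thmA} requires the identification \eqref{eq_building}.
\end{example}

\begin{example}
Let $G=\G_m^2$. Start with the four quadrants of $\R^2$ and subdivide the first one along the rays through $(1,n)$ for all $n\geq1$. The resulting fan covers $\R^2$, but no finite subfan does. So the finiteness condition in Theorem \ref{thmB}(ii) is not automatic.
\end{example}

\subsection{Spherical embeddings without colors}
Let $X$ be a spherical $G$-variety. The spherical retraction $\bfp_G$ sends a point $p$ of an orbit $Y$ to the valuation $f\mapsto\val f(hp)$ on $k(Y)$, where $h\in G(k)$ is general depending on $f$ \cite{TV}. In particular it fixes every $G(k)$-fixed point. By \cite[Theorem A]{Coles} it equals $p\mapsto g_0\ast p$. Right translation by $G(R)$ preserves the tensor product norm on $k[G]\otimes_kK$, so $\bfp_G$ is constant on $G(R)$-orbits.

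Suppose that the colored fan of $X$ has no colors. The local structure theorem \cite[Proposition 3.3.2]{Perrin} then provides a unipotent subgroup $U$, a torus $T\le G$, and a $T$-stable subvariety $Z\subseteq X$ with three properties: $Z$ is toric under a quotient of $T$, the map $U\times Z\to X$ is an open immersion, and every $G$-orbit meets $Z$ in exactly one $T$-orbit. In particular $X$ is a toroidal embedding whose cone complex is the fan of $Z$.

\begin{proposition}[{\cite[Theorem C]{CU}}]
If $X$ has no colors, then $\bfp_G=\bfp$ on $X^\beth$.
\end{proposition}

\begin{proof}
The connected group $G$ preserves every stratum and every boundary divisor, so $\trop_X$ is $G(k)$-invariant. Take $K$ algebraically closed. The translates of $UZ$ cover $X$, so every $p\in X(R)$ is of the form $gz$ with $g\in G(k)U(R)$ and $z\in Z(R)$, and then $\trop_X(p)=\trop_Z(z)$.

Two points of $Z(R)$ with the same tropicalization lie generically in one orbit and differ by an $R$-point of the corresponding quotient of $T$. This point lifts to $T(R)$, since $R^\times$ is divisible. Hence two points of $X(R)$ with the same tropicalization differ by an element of $G(R)$, and $\bfp_G$ is constant on the fibers of $\trop_X$. So $\bfp_G(p)=\bfp_G(\bfp(p))$. By ($\ast$) the point $\bfp(p)$ is fixed by $G(k)$, and so by $\bfp_G$.
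\end{proof}

In \cite[Section 7.2]{CU} the absence of colors is stated to be equivalent to the inclusion of the open orbit being a toroidal embedding. The second condition is in fact weaker, and it does not suffice.

\begin{example}
Let $X=\mathbb{P}^3$ be the projective space of $2\times2$ matrices. Let $G=\SL_2\times\G_m$, where $\SL_2$ multiplies from the left and $\G_m$ scales the second column. The open orbit is $\PGL_2$. It is spherical, because $\G_m$ has a dense orbit on $B\backslash\PGL_2=\mathbb{P}^1$. Its complement is the smooth quadric $Q=\{\det=0\}$, so the embedding is toroidal, with skeleton $\{r\cdot\ord_Q\mid0\le r\le\infty\}$. The matrices with vanishing second column form a $G$-stable line $L$. The valuation $\ord_L$ is fixed by $\bfp_G$ but does not lie on the skeleton. Hence $\bfp_G\neq\bfp$.
\end{example}

\end{document}
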